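\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{All meridional essential surfaces from two Conway spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nogueira proved that infinitely many knot exteriors contain meridional essential surfaces of every genus and every positive even number of boundary components, and that the knots can be chosen prime if the annulus is left out. We give a short elementary proof. Apart from the annulus, all the surfaces come from a single operation: one Conway sphere and parallel copies of a second one are joined by nested tubes. The same operation gives hyperbolic examples.
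\end{abstract}

\maketitle

\section{Introduction}

A single knot exterior can contain essential surfaces of infinitely many topological types. Lyon \cite{Lyon} discovered this for closed surfaces, and Oertel \cite{Oertel} found the same behavior among Montesinos knots. For surfaces with meridional boundary, Nogueira showed that the genus can be unbounded \cite{N1}, that the number of boundary components can be unbounded \cite{N2}, and finally that both can be prescribed at will in one exterior \cite{N3}. The purpose of this paper is to give a simpler proof of the last result. We say that a surface has \textit{type} $(g,n)$ if it is connected, of genus $g$, and has $2n$ boundary components.

\begin{thm}[Nogueira \cite{N3}]\label{main}
There are infinitely many knots whose exteriors contain a meridional essential surface of type $(g,n)$ for all $g\geq 0$ and $n\geq 1$. There are also infinitely many prime knots for which this holds for all types other than $(0,1)$.
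\end{thm}

\noindent The exception is forced, since a knot with a meridional essential annulus is composite.

The proof in \cite{N3} takes the surfaces of unbounded genus from \cite{N1}. It increases the number of boundary components by a satellite construction on a knotted handlebody, and verifies essentiality with the branched surfaces of Floyd and Oertel \cite{FO}. A later proof by Nogueira \cite{N4} also has two stages: the genus comes from a theorem of L\'opez-Garc\'ia, and the boundary components from a branched surface.

Here one construction controls both numbers. Take two disjoint Conway spheres $P$ and $Q$, replace $Q$ by $m-1$ parallel copies, and attach $t$ nested tubes along the knot, starting at an arc from $P$ to $Q$. The first $m-1$ tubes join the $m$ spheres into one planar surface, and each further tube trades two boundary components for a handle. So type $(g,n)$ is obtained with
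\[
m=g+n-1,\qquad t=m-1+g .
\]
If the first tube creates no compressing disk, an outermost arc argument shows that the others create none. We check the first tube on explicit knots by a homology computation. No branched surfaces and no previously known family of surfaces are needed. Beyond basic $3$-manifold topology, the proof quotes only Schubert's genus inequality, to tell the knots apart.

Tubing punctured spheres along a knot is a classical device; see Menasco \cite{Menasco} and Oertel \cite{Oertel}. The closest precedent for our construction is that of L\'opez-Garc\'ia, which we know from the account in \cite[Section 2]{N4}. There, one twice punctured torus and parallel copies of another are joined by nested tubes, giving any positive genus with two boundary components. What we add is that this scheme, applied to spheres and stopped at an arbitrary tube, yields every type, including the planar ones. Joining parallel copies in steps of two also occurs in \cite{N5}, for longitudinal surfaces. Our knots resemble those of \cite{N4} in being assembled from two $2$-string tangles and a $3$-string tangle, and our proof that they are prime is Lickorish's argument for sums of prime tangles \cite{Lickorish}.

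If the explicit tangles are replaced by those of Myers \cite{Myers}, the same construction recovers the main result of \cite{N4}. This is not used for Theorem \ref{main}.

\begin{thm}[Nogueira \cite{N4}]\label{hyperbolic}
The prime knots in Theorem \ref{main} can be chosen hyperbolic.
\end{thm}

\noindent Section \ref{knots} defines the knots and checks the properties we need. Section \ref{surfaces} builds the surfaces and proves both theorems. All manifolds are smooth and orientable, intersections are transverse, and $E(K)$ is the exterior of a knot $K\subset S^3$. A surface is \textit{essential} if it is incompressible, boundary incompressible and not boundary parallel. A \textit{Conway sphere} is a sphere meeting $K$ in four points, and we use the same letter for its intersection with $E(K)$.

\section{A family of prime knots}\label{knots}

A union $F$ of disjoint Conway spheres cuts $E(K)$ into compact manifolds, which we call \textit{regions}. It cuts $\partial E(K)$ into annuli, one around each arc of $K-F$.

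\begin{defn}\label{good}
An arc of $K-F$, with annulus $A$ in the region $Y$, is \textit{good for $F$} if the surface $(F\cap Y)\cup A$ is incompressible in $Y$. Disjoint Conway spheres $P$, $Q$ form a \textit{good pair} if:
\begin{itemize}
\item[(i)] $P$ and $Q$ are incompressible in $E(K)$;
\item[(ii)] all four arcs of $K$ between $P$ and $Q$ run from $P$ to $Q$, and one of them is good for $P\cup Q$;
\item[(iii)] some arc of $K-P$ is good for $P$.
\end{itemize}
\end{defn}

\noindent Condition (iii) will be needed only for type $(1,1)$.

Fix a non-trivial knot $J$. In $D^2\times[0,1]$ take a band running from the bottom to the top whose core is knotted as $J$, and let $\tau$ be the $2$-string tangle formed by its two long edges. The exterior of the band, pushed into the interior of $D^2\times[0,1]$, is a copy $W$ of $E(J)$ disjoint from $\tau$. The meridian of $W$ encircles both strings.

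Write $S^3=B_-\cup (S^2\times[0,2])\cup B_+$, and let $P=\partial B_-$, $R$ and $Q=\partial B_+$ be the spheres at levels $0$, $1$ and $2$. They cut $S^3$ into four \textit{pieces}: two balls and two \textit{layers}. Choose points $p_1,\dots,p_4\in S^2$ and, for $j=1,2$, a disk $U_j\subset S^2$ containing $p_j$, $p_{j+1}$ and neither of the other two points. Start with the four arcs $p_i\times[0,2]$. In each of the boxes $U_1\times[0,1]$ and $U_2\times[1,2]$, replace the two vertical arcs by a copy of $\tau$ joining the same pairs of endpoints. This gives arcs $s_i$ from $(p_i,0)$ to $(p_i,2)$. Let $W_1$ and $W_2$ be the copies of $W$ in the two boxes.

Finally, place in $B_+$ a copy of $\tau$ joining $s_1$ to $s_3$ and $s_2$ to $s_4$, and in $B_-$ a copy of $\tau$ joining $s_1$ to $s_4$ and $s_2$ to $s_3$. Any gluings with these pairings will do. The result is a knot $K_J$, which goes up $s_1$, down $s_3$, up $s_2$ and down $s_4$.

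\begin{rem}\label{infinite}
A satellite of $J$ with winding number $w$ has genus at least $|w|\operatorname{genus}(J)$, by Schubert \cite{Schubert}. As $K_J$ goes up both $s_1$ and $s_2$, it has winding number $2$ in the solid torus complementary to $W_1$. Hence $\operatorname{genus}(K_J)\geq 2\operatorname{genus}(J)$. So the knots $K_J$ are non-trivial, and infinitely many of them are distinct.
\end{rem}

\begin{prop}\label{pair}
The spheres $P$, $Q$ form a good pair for $K_J$, and $R$ is also incompressible in $E(K_J)$.
\end{prop}

\begin{proof}
Let $X_-$, $M$ and $X_+$ be the parts of $E(K_J)$ in $B_-$, $S^2\times[0,2]$ and $B_+$. In each row of the table below, let $S$ be obtained from $\partial Y$ by removing the annuli around the indicated strings. We claim that $S$ is incompressible in $Y$.
\[
\begin{array}{c|c|c|c}
Y & \text{strings} & \text{basis of } H_1(Y;\mathbb{Q}) & \text{test classes}\\ \hline
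X_\pm & \text{both} & x,\ y & x,\ y,\ x+y\\
M & s_1,\ s_2,\ s_3 & x_1,\ x_2,\ x_3 & x_1,\ x_2,\ x_3,\ x_1+x_2,\ x_2+x_3\\
M\cup X_+ & \text{the one through } s_1 & x_1,\ x_2 & x_1,\ x_1+x_2,\ x_2-x_1
\end{array}
\]
Here $x,y$ are the meridians of the strings of $\tau$, and $x_i$ is the meridian of $s_i$, with all strings oriented from bottom to top. The test classes are represented by the cores of the removed annuli and by the meridians of $W$ (first row) or of $W_1$ and $W_2$ (other rows). In the last row we have used that $x_3=-x_1$ in $M\cup X_+$.

Suppose that $D$ is a compressing disk for $S$ in $Y$. The boundary of each copy of $W$ just mentioned is incompressible in $Y$: as $J$ is non-trivial, only its meridian could bound a compressing disk, and this meridian is non-zero in $H_1(Y;\mathbb{Q})$. By surgery along innermost circles we make $D$ disjoint from these tori, keeping $\partial D$ fixed. Now every test class is represented by a loop disjoint from $D$.

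The test classes span $H_1(Y;\mathbb{Q})$, so $D$ separates $Y$, say into $Y_1$ and $Y_2$. Then
\[
H_1(Y;\mathbb{Q})=H_1(Y_1;\mathbb{Q})\oplus H_1(Y_2;\mathbb{Q}),
\]
and each test class lies in one of the summands. The curve $\partial D$ bounds no disk in $\partial Y$, since such a disk would contain no meridian of $K_J$ and so would lie in $S$. Thus $\partial Y_1$ and $\partial Y_2$ have positive genus, and both summands are non-zero. In the first and last rows, this puts three pairwise independent vectors on two lines, which is impossible. In the second row, the class $x_1+x_2$ forces $x_1$ and $x_2$ into the same summand, and $x_2+x_3$ does the same for $x_2$ and $x_3$. The other summand is then zero. This contradiction proves the claim.

The second and third rows give conditions (ii) and (iii), the good arcs being $s_4$ and the arc of $K_J-P$ containing it. If one of $P$, $R$, $Q$ were compressible, an innermost circle argument would give a compressing disk for one of them inside a single piece. The first row excludes the balls. In a layer, the disk would cut off a ball containing exactly one end of some string, because every string joins the two boundary spheres. This is impossible for a disk disjoint from $K_J$.
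\end{proof}

\begin{prop}\label{prime}
The knot $K_J$ is prime.
\end{prop}

\begin{proof}
We first show that no piece contains a local knot:
\begin{itemize}
\item[$(*)$] A sphere in a piece that meets $K_J$ in at most two points bounds a ball in that piece which misses $K_J$ or meets it in an unknotted arc.
\end{itemize}
Push the sphere into the interior of the piece. It cannot separate the boundary spheres of a layer, since four strings join them, so it bounds a ball $Z$ in the piece. Suppose $Z$ meets $K_J$, necessarily in a subarc $k$ of one string. The strings of each piece come in pairs, each pair being a copy of $\tau$ or two vertical arcs. So our string and its partner are the long edges of a band with ends on the boundary of the piece. The sphere $\partial Z$ meets this band in circles and in one arc $\gamma$, with $\partial\gamma=\partial k$. Each circle bounds a disk in $\partial Z-\gamma$, and surgery of the band along innermost such disks removes all the circles. Then $k\cup\gamma$ bounds a disk in $Z$, so $k$ is unknotted. This proves $(*)$.

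Suppose $K_J$ is composite, and choose a decomposing sphere $\Sigma$ meeting $P\cup R\cup Q$ in as few circles as possible. By $(*)$ there is at least one circle. Hence $\Sigma$ contains two innermost disks, and one of them, $d$, meets $K_J$ at most once. On the sphere $P$, $R$ or $Q$ containing it, $\partial d$ bounds a disk $d'$ with $|d'\cap K_J|=|d\cap K_J|$. If $d$ misses $K_J$, this is Proposition \ref{pair}. Otherwise, by parity, $\partial d$ splits the four points of that sphere into one and three. Now apply $(*)$ to $d\cup d'$. An isotopy preserving $K_J$ pushes $d'$ across the resulting ball and past $d$. Its inverse carries $\Sigma$ to a decomposing sphere with fewer circles of intersection, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{surfaces}

The theorem will follow from the next proposition, which applies to any knot with a good pair.

\begin{prop}\label{all}
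If $K$ has a good pair of Conway spheres, then $E(K)$ contains a meridional essential surface of type $(g,n)$ for all $g\geq0$ and $n\geq 1$ with $(g,n)\neq(0,1)$.
\end{prop}

We first describe the tubes. Let $F$ be a union of $m$ disjoint incompressible Conway spheres, and let $A$ be the annulus around an arc that is good for $F$. Label the curves of $\partial F$, in their cyclic order on $\partial E(K)$, as
\[
b_{-2m},\ \dots,\ b_{-1},\ b_1,\ \dots,\ b_{2m},\qquad\text{where } \partial A=b_{-1}\cup b_1 .
\]
Attach an external collar $C$ to $E(K)$ to get a new copy $E'=E(K)\cup C$ of the exterior. View $C$ as the product of an annulus with a meridian circle, and fix $t$ with $0\leq t<2m$. For $1\leq i\leq t$, join $b_{-i}$ to $b_i$ by a \textit{tube}. The first tube is $A$ itself. Each later tube is a product (arc)$\times$(meridian) in $C$ passing over the previous one, as in Figure \ref{tubes}. Extend the remaining curves of $\partial F$ across $C$ by vertical annuli. The union of $F$ with all these disjoint annuli is a meridional surface $F_t\subset E'$, and
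\begin{equation}\label{count}
\chi(F_t)=-2m,\qquad |\partial F_t|=4m-2t .
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.66]
\draw[gray] (-8,0)--(8,0);
\draw[gray] (-8,3)--(8,3);
\node at (8.3,1.5) {$C$};
\foreach \n/\lt/\rt in {1/P/Q_1,2/P/Q_2,3/Q_1/Q_3,4/Q_2/Q_3,5/Q_3/Q_2,6/Q_3/Q_1,7/Q_2/P,8/Q_1/P}{
  \draw[thick] (\n-.5,0)--(\n-.5,-.6) node[below]{\small $\rt$};
  \draw[thick] (.5-\n,0)--(.5-\n,-.6) node[below]{\small $\lt$};}
\draw[thick] (-.5,0)--node[above]{\small $A$}(.5,0);
\draw[thick] (1.5,0) arc (0:180:1.5);
\draw[thick] (2.5,0) arc (0:180:2.5);
\foreach \n in {4,...,8}{
  \draw[thick] (\n-.5,0)--(\n-.5,3);
  \draw[thick] (.5-\n,0)--(.5-\n,3);}
\end{tikzpicture}
\caption{A cross section of the collar for $m=4$ and $t=3$, with left and right ends identified. The labels are those in the proof of Proposition \ref{all}. This surface has type $(0,5)$.}
\label{tubes}
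\end{figure}

To see that $F_t$ is essential we use a standard observation.

\begin{lem}\label{once}
Let $Y$ be a $3$-manifold and $S\subset\partial Y$ a compact surface that is incompressible in $Y$ and has no annulus component. Let $A'\subset\partial Y$ be an annulus with $A'\cap S=\partial A'$. Then no properly embedded disk in $Y$ is bounded by a spanning arc of $A'$ together with an arc in $S$.
\end{lem}

\begin{proof}
Suppose $\Delta$ is such a disk. A regular neighborhood of $A'\cup\partial\Delta$ in $\partial Y$ is a once punctured torus, made of $A'$ and a pair of pants in $S$. Its boundary bounds a disk in $Y$, namely the frontier of a regular neighborhood of $A'\cup\Delta$. So it bounds a disk in $S$. This disk and the pair of pants form an annulus component of $S$, a contradiction.
\end{proof}

\begin{lem}\label{essential}
The surface $F_t$ is essential in $E'$ for $0\leq t<2m$.
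\end{lem}

\begin{proof}
We begin with incompressibility, which holds by hypothesis if $t=0$. Let $t\geq1$. For a region $Y$ of $E(K)$, put $S_Y=F_t\cap Y$. This is $F\cap Y$, together with $A$ if $A\subset Y$. By our hypotheses $S_Y$ is incompressible in $Y$, and it has no annulus component.

Let $\mathcal{A}$ be the collection of annuli, other than $A$, into which $\partial F$ cuts $\partial E(K)$. In $E'$ cut along $F_t$, these annuli are disjoint and properly embedded, and they separate the regions from the parts of $C$. Suppose $F_t$ has a compressing disk, and choose one, $D$, for which $D\cap\mathcal{A}$ has the fewest components.

Every component of $D\cap\mathcal{A}$ is a spanning arc of its annulus. Indeed, a meridian is not null-homotopic in $E'$, so any other component cuts a disk from its annulus. Surgery of $D$ along an innermost such disk would give one or two disks with fewer intersections, at least one of them a compressing disk.

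If $D$ misses $\mathcal{A}$, then it lies in a region $Y$ or in $C$. In the first case $\partial D$ bounds a disk in $S_Y$. In the second, $\partial D$ lies in a tube or a vertical annulus, and it bounds a disk there because it is not a meridian. Neither is possible for a compressing disk.

So there is an outermost arc $\alpha$ in $D$. It spans some $A'\in\mathcal{A}$ and cuts from $D$ a disk $\Delta$ with $\partial\Delta=\alpha\cup\beta$, where $\beta\subset F_t$. By Lemma \ref{once} applied to $S_Y$, the disk $\Delta$ does not lie in a region $Y$. Hence it lies in $C$, and $\beta$ lies in a single tube or vertical annulus. As $\beta$ joins the two curves of $\partial A'$, it lies in a tube, and $\partial A'=b_{-i}\cup b_i$ for some $i\leq t$. But $b_{-i}$ and $b_i$ are adjacent only when $i=1$ or $i=2m$. The first is excluded by $A'\neq A$ and the second by $t<2m$. Thus $F_t$ is incompressible.

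Each component of $F_t$ has negative Euler characteristic and meridional boundary, so none is boundary parallel. Suppose $\Delta$ is a boundary compressing disk. By Lemma \ref{once}, applied to $E'$ cut along $F_t$, the arc $\Delta\cap\partial E'$ does not span an annulus of $\partial E'-\partial F_t$. We can therefore slide it across a disk of $\partial E'$ into $F_t$. Incompressibility now shows that the original arc $\Delta\cap F_t$ cuts a disk from $F_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
Let $P$, $Q$ be the good pair. Put $m=g+n-1\geq 1$ and $t=m-1+g=2m-n$, so that $m-1\leq t<2m$. By Lemma \ref{essential} and \eqref{count}, it suffices to choose $F$ and $A$ so that $F_t$ is connected. Indeed, $F_t$ then has $2n$ boundary components and Euler characteristic $2-2g-2n$, and so has type $(g,n)$.

If $m=1$, take $F=P$ and the arc in Definition \ref{good}(iii).

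If $m\geq2$, take $F=P\cup Q_1\cup\dots\cup Q_{m-1}$, where $Q_1=Q$ and $Q_2,Q_3,\dots$ are successive parallel copies of $Q$ on the side away from $P$. The region between $P$ and $Q$ is unchanged, so the arc in Definition \ref{good}(ii) is good for $F$. Leaving this arc through its end on $Q$, the knot meets $Q_1,\dots,Q_{m-1}$ in order. Leaving through the other end, it crosses $P$, comes back through $P$, and then meets $Q_1,\dots,Q_{m-1}$ in order. So the first $m-1$ tubes have their ends on the following spheres:
\[
\begin{array}{c|cccccc}
i & 1&2&3&4&5&\cdots\\ \hline
b_{i} & Q_1&Q_2&Q_3&Q_4&Q_5&\cdots\\
b_{-i} & P&P&Q_1&Q_2&Q_3&\cdots
\end{array}
\]
Each $Q_i$ is joined to $P$ or to $Q_{i-2}$. Since $t\geq m-1$, the surface $F_t$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{infinite} and Proposition \ref{prime}, the $K_J$ form an infinite family of prime knots. By Propositions \ref{pair} and \ref{all}, their exteriors contain meridional essential surfaces of every type except $(0,1)$.

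To include the annulus, consider the knots $K_J\#J$. Their genera are unbounded, so infinitely many are distinct. The exterior of $K_J\#J$ is the union of $E(K_J)$ and $E(J)$ along a meridional essential annulus $A_0$. Given one of our surfaces in $E(K_J)$, we may take $A_0$ disjoint from it. A compressing or boundary compressing disk for it in $E(K_J\#J)$ cannot exist. For a compressing disk, surgery along innermost circles would make it disjoint from the incompressible annulus $A_0$, and so place it in $E(K_J)$. A boundary compressing disk is then excluded, as is boundary parallelism, by the last paragraph of the proof of Lemma \ref{essential}. So $E(K_J\#J)$ contains every type.
\end{proof}

For Theorem \ref{hyperbolic} we quote two results of Myers. A compact connected $3$-manifold is \textit{excellent} if it is irreducible and boundary irreducible, is not a ball, contains a two-sided proper incompressible surface, and all its connected proper incompressible surfaces of zero Euler characteristic are boundary parallel.
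\begin{itemize}
\item[(a)] In a compact connected $3$-manifold, a non-empty compact proper $1$-manifold meeting each boundary sphere at least twice is homotopic, relative to its boundary, to one with excellent exterior \cite[Theorem 1.1]{Myers}.
\item[(b)] Cut a compact connected $3$-manifold along a compact proper two-sided surface whose components have negative Euler characteristic. If the resulting parts are excellent, and both the copies of the surface and the rest of their boundary are incompressible in them, then the manifold is excellent \cite[Lemma 2.1]{Myers}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Cut $(S^3,K_J)$ along $P$, $Q$ and $r$ further parallel copies of $Q$ in $B_+$. Using (a), replace the strings in each part by strings with the same endpoints and excellent exterior. This gives a knot $L_r$. Each region of $E(L_r)$ has incompressible boundary, so any subsurface of that boundary bounded by meridians is incompressible in the region. Hence all $r+2$ spheres are incompressible in $E(L_r)$, and $P$, $Q$ form a good pair, with a string of $B_-$ serving for condition (iii). So Proposition \ref{all} applies. By (b), $E(L_r)$ is excellent, and therefore $L_r$ is hyperbolic by Thurston \cite{Thurston}.

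The $r+2$ spheres are essential, by Lemma \ref{essential} with $t=0$. No two are parallel, since the manifold between them is excellent by (b), whereas a product would be a handlebody. By Haken's finiteness theorem \cite{Jaco}, a given knot exterior contains only a bounded number of disjoint, pairwise non-parallel essential surfaces. So infinitely many of the $L_r$ are distinct.
\end{proof}

\end{document}
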